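\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{dem}{Proof}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Mot}{\mathbf M}
\newcommand{\tS}{\widetilde{\mathfrak S}}
\newcommand{\tA}{\widetilde{\mathfrak A}}

\begin{document}
\title{Cohomological invariants, commuting elements\\ and spin covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group or a connected reductive group over an algebraically closed field of characteristic zero. We give a presentation of the motivic homology groups $H_{d,d}(BG)$ by commuting $d$-tuples of elements of $G$. When $BG$ is mixed Tate, we deduce a group-theoretic formula for all the cohomological invariants of $G$, which contains Serre's splitting principle. We then show that this principle fails for double covers of symmetric and alternating groups, and that Noether's problem has a negative answer for a double cover of the rotation subgroup of a Weyl group of type $D$.
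\end{abstract}

\section*{Introduction}
Let $k$ be an algebraically closed field of characteristic zero, with a fixed compatible system of primitive roots of unity $\zeta_n$. All fields contain $k$. Let $G$ be a finite group or a connected reductive group over $k$. For a field $K$ and a finite $\Gamma_K$-module $C$, we write $\Inv^n_K(G,C)$ for the group of morphisms of functors $H^1(./K,G)\to H^n(./K,C)$.

The following splitting principle is due to Serre for the symmetric groups \cite{GMS}. He announced it for Weyl groups, and Ducoat \cite{Du} proved it in general; see also \cite{GH}.

\begin{thm*}[Serre, Ducoat]
A cohomological invariant of a finite Coxeter group is zero as soon as it vanishes on the abelian subgroups generated by reflections.
\end{thm*}

This bounds the invariants from above. To determine them, one must also construct enough of them, and for Weyl groups this was done with Stiefel--Whitney classes and related invariants (\cite{Du}, \cite{Hi}, \cite{Se}). For a general group there are thus two questions. Are the invariants detected on abelian subgroups? Which families of invariants of the abelian subgroups come from $G$? Our answer uses the following groups.

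\begin{defn}
Set $\Lambda_0(G)=\Z$. For $d\geq 1$, let $\Lambda_d(G)$ be the abelian group generated by symbols $\{g_1,\dots,g_d\}$, where the $g_i\in G(k)$ commute and have finite order, with the following relations:
\begin{itemize}
\item[(a)] if the $g_j$, $j\neq i$, are fixed and $Z$ is their common centralizer, then the map $g_i\mapsto\{g_1,\dots,g_d\}$ factors through a homomorphism $\pi_0(Z)\to\Lambda_d(G)$;
\item[(b)] a symbol with two equal entries is zero;
\item[(c)] simultaneously conjugate tuples have the same symbol.
\end{itemize}
\end{defn}

For a finite abelian group, $\Lambda_d$ is the $d$-th exterior power. In general the group $\pi_0(Z)$ in (a) need not be abelian.

A tuple $g=(g_1,\dots,g_d)$ as above defines a $G$-torsor $T_g$ over $\Gm^d$, with monodromy $g_i$ around $t_i=0$. If $a\in\Inv^n_K(G,C)$, then $a(T_g)$ is a unique combination of the square-free monomials in $(t_1),\dots,(t_d)$, with coefficients in $H^*(K,C)$. Let $c_a(g)\in H^{n-d}(K,C)$ be the coefficient of $(t_d)\cdots(t_1)$.

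Following Totaro \cite{To}, we call $BG$ \emph{mixed Tate at a prime $p$} if, for some embedding $G\subset\GL_N$, the motive of $\GL_N/G$ with $\Z_{(p)}$-coefficients lies in the localizing subcategory generated by the Tate motives.

\begin{thm}\label{main}
Assume that $BG$ is mixed Tate at $p$. For every field $K$ and every finite $\Gamma_K$-module $C$ of $p$-power order, the map $a\mapsto c_a$ is an isomorphism
\[\Inv^n_K(G,C)\simeq\bigoplus_{d=0}^n\Hom\big(\Lambda_d(G),H^{n-d}(K,C)\big).\]
\end{thm}

So the invariants of such a group are detected on finite abelian subgroups, and (a), (b), (c) are the only conditions for existence. In particular, $\Inv^*_K(G,\Z/p\Z)$ is free over $H^*(K,\Z/p\Z)$, with $\dim\Lambda_d(G)/p$ generators in degree $d$.

For a finite group, it suffices by transfer that the hypothesis hold for a Sylow $p$-subgroup. By \cite{To}, it holds for products of iterated wreath products $(\cdots(A\wr\Z/p\Z)\cdots)\wr\Z/p\Z$ with $A$ abelian, and for $2$-groups of order at most $32$. This covers the symmetric groups at every prime, and the finite general linear, unitary, symplectic and orthogonal groups at the odd primes other than the defining one.

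Totaro showed that a mixed Tate $BG$ has trivial unramified cohomology, and detection on abelian subgroups for wreath products was studied by Bogomolov and B\"ohning \cite{BB}. We know of no earlier general criterion for existence. Theorem \ref{main} follows from a result that needs no hypothesis on the motive.

\begin{thm}\label{hom}
For every $G$ and every $d\geq 0$, there is a natural isomorphism $\Lambda_d(G)\simeq H_{d,d}(BG,\Z)$.
\end{thm}

With a suitable cycle module in place of Galois cohomology, this gives a splitting principle and an exact formula for all $G$ (Corollary \ref{univ}). With Galois cohomology, the hypothesis of Theorem \ref{main} cannot be removed, even for a double cover of a Coxeter group. For $n$ even, let $V$ be the standard representation of $\mathfrak S_n$ twisted by the sign. Let $\tS_n$ and $\tA_n$ be the preimages of $\mathfrak S_n$ and $\mathfrak A_n$ in $\Spin(V)$.

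\begin{thm}\label{spin}
Let $n\geq 16$ be a power of $2$. There is an element of $\Inv^{n/2-1}_k(\tS_n,\Z/2\Z)$ which vanishes on every abelian subgroup and whose restriction to $\tA_n$ is not zero. Hence neither $B\tS_n$ nor $B\tA_n$ is mixed Tate at $2$.
\end{thm}

The Weyl group of type $D_m$ permutes the $2m$ vectors $\pm e_i$, and so embeds in $\mathfrak A_{2m}$. Its rotation subgroup is $W^+=(\Z/2\Z)^{m-1}\rtimes\mathfrak A_m$.

\begin{thm}\label{noether}
Let $m\geq 8$ be a power of $2$, and let $\widetilde W^+$ be the preimage of $W^+$ in $\tA_{2m}$. For every faithful representation $E$ of $\widetilde W^+$,
\[H^{m-2}_{\mathsf{nr}}\big(k(E)^{\widetilde W^+}/k,\Z/2\Z\big)\neq 0.\]
In particular, $k(E)^{\widetilde W^+}$ is not retract rational over $k$.
\end{thm}

By contrast, Scavia, Tschinkel and Zhang \cite{STZ} have solved Noether's problem positively for the alternating groups. Theorem \ref{noether} does not decide this problem for $\tA_n$ itself.

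Several ideas below come from earlier work. The proof of Proposition \ref{rec} is modelled on the reciprocity laws of Parshin and Kato. The $T_g$ are the loop torsors of Gille and Pianzola, and Lemma \ref{loop} is a form of their classification \cite{GP}. Universal cycle modules are due to Merkurjev \cite{Me} and Kahn \cite{Kah}. Pfister forms attached to spinors appear in Rost's invariants of small spin groups \cite{Ga}. The index of the Hasse invariant of the generic trace form was computed by Reichstein and Shukla \cite{RS}.

\section{Cycle modules and classifying varieties}
Let $DM$ be Voevodsky's big category of motives over $k$, and let $\Mot(Y)$ be the motive of a smooth variety $Y$. By D\'eglise \cite{De}, the heart of the homotopy $t$-structure is a Grothendieck abelian category, equivalent to that of Rost's cycle modules \cite{Ro}. Its objects are sequences $M=(M_n)_{n\in\Z}$ of homotopy invariant Nisnevich sheaves with transfers, with identifications
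\begin{equation}\label{gm}
M_n(Y\times\Gm)=M_n(Y)\oplus\{t\}\cdot M_{n-1}(Y).
\end{equation}
For $Y$ connected, $M_n(Y)$ consists of the elements of $M_n(k(Y))$ that are unramified on $Y$. We write $M\{d\}_n=M_{n+d}$, and we use the following standard facts.
\begin{itemize}
\item[(F1)] The functor $M\mapsto M_n(k)$ is exact and commutes with direct sums. The group $\Hom_{DM}(\Z(j)[i],M)$ is $M_{-j}(k)$ if $i=j$, and zero otherwise.
\item[(F2)] The motive $\Mot(Y)$ is connective. Its zeroth homology $h(Y)$ satisfies
\[\Hom(h(Y),M)=\Hom_{DM}(\Mot(Y),M)=M_0(Y),\qquad h(Y)_{-d}(k)=H_{d,d}(Y,\Z).\]
\item[(F3)] For $n\geq0$ and a field $L$, the group $h(Y)_n(L)$ is the zeroth Suslin homology of $Y_+\wedge\Gm^{\wedge n}$ over $L$. The cycle module $h(\mathsf{Spec}\,k)$ is Milnor $K$-theory $K^M$.
\end{itemize}

Embed $G$ in $\GL_N$, let $U$ be the variety of injective linear maps $k^N\to k^{N+1}$, and set $X=U/G$. If $T$ is a $G$-torsor over a smooth $Y$, then the twist $U_T$ is open in a vector bundle over $Y$, with complement of codimension $2$. Hence $M_n(U_T)=M_n(Y)$. Pulling back $a\in M_n(X)$ along $U_T\to X$ thus defines
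\[a(T)\in M_n(Y).\]
This element depends only on the isomorphism class of $T$, and it commutes with pullback. It equals $x^*a$ if $T$ is induced by a morphism $x:Y\to X$. The same argument shows that $h(X)$ is unchanged when $X$ is replaced by a better approximation of $BG$, so $H_{d,d}(BG,\Z)=h(X)_{-d}(k)$.

For $K$ and $C$ as above, let $\mathcal H_n(Y)$ be the group of classes in $H^n(K(Y),C)$ that are unramified on $Y_K$. This is a cycle module over $k$, with $\mathcal H_n(k)=H^n(K,C)$. By Totaro's theorem (\cite{GMS}, Appendix C), the construction above gives
\begin{equation}\label{tot}
\mathcal H_n(X)\simeq\Inv^n_K(G,C).
\end{equation}

Finally, we fix a finite subgroup $S\subset G(k)$ such that $H^1(F,S)\to H^1(F,G)$ is onto for every field $F$. We take $S=G$ if $G$ is finite. For connected $G$, such a subgroup exists by \cite{CGR}, Theorem 1.1.

\section{A reciprocity law for torsors}
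\subsection{The symbol of a torsor}
We call $k$ a $0$-local field. A \emph{$d$-local field} is a field $L$ with a henselian discrete valuation, trivial on $k$, whose residue field is $(d-1)$-local. A system of parameters of $L$ consists of a uniformizer $t_d$ and of lifts $t_1,\dots,t_{d-1}$ of parameters of the residue field. Then $\Gamma_L\simeq\widehat{\Z}^d$, with the basis given by
\[\sigma_i(t_j^{1/n})=\zeta_n^{\delta_{ij}}t_j^{1/n}.\]
Changing the parameters changes this basis by a unitriangular matrix. A finite extension $L'$ of $L$ is $d$-local. Its basis is expressed in that of $L$ by a triangular matrix whose diagonal entries are the ramification indices, so the determinant is $[L':L]$.

\begin{lem}\label{loop}
Every $G$-torsor over a $d$-local field $L$ is defined by a continuous homomorphism $\varphi:\Gamma_L\to G(k)$ with finite image. If $\varphi$ and $\varphi'$ define isomorphic torsors, then, after conjugating each of them, $\varphi'=\varphi\xi$, where $\xi$ takes its values in a torus centralizing the image of $\varphi$.
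\end{lem}

\begin{dem}
The first assertion follows from the choice of $S$. The second one is clear for finite $G$, so let $G$ be connected. There are a finite Galois extension $L'/L$ and $\gamma\in G(L')$ with $\sigma(\gamma)=\varphi(\sigma)^{-1}\gamma\varphi'(\sigma)$ for all $\sigma$.

Let $\overline G$ be a regular $G\times G$-equivariant compactification of $G$. The composite valuation of $L'$ is Galois-stable and has residue field $k$. Hence $\gamma$ and its conjugates specialize to one point of $\overline G(k)$, which is fixed by the image of $(\varphi,\varphi')$.

By \cite{Br}, Proposition A1, the stabilizer of this point is conjugate to the semi-direct product of a unipotent group and of the group of pairs $(l,lc)$. Here $l$ runs over a Levi subgroup of $G$, and $c$ over a central subtorus of this Levi subgroup. In characteristic zero, every finite subgroup of the semi-direct product is conjugate into the second factor. $\blacksquare$
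\end{dem}

By (a) and (c), for any $\tau_1,\dots,\tau_j\in\Gamma_L$, the symbol $\{\varphi(\tau_1),\dots,\varphi(\tau_j)\}$ therefore depends only on the torsor $T$ defined by $\varphi$. We set
\[[T]=\{\varphi(\sigma_1),\dots,\varphi(\sigma_d)\}\in\Lambda_d(G).\]
Symbols are multilinear and alternating on each finite abelian subgroup. So $[T]$ does not depend on the parameters, and
\begin{equation}\label{deg}
[T_{L'}]=[L':L]\,[T].
\end{equation}
Every symbol is of the form $[T]$, so $\Lambda_d(S)\to\Lambda_d(G)$ is onto. Thus $\Lambda_d(G)$ is finite for $d\geq 1$, and zero for large $d$.

\subsection{Torsors over curves}
\begin{prop}\label{rec}
Let $H$ be a finite group and let $L$ be a $d$-local field. Let $B$ be a smooth projective connected curve over $L$, with function field $F$, and let $T$ be an $H$-torsor over $F$. Then
\[\sum_{x}[T_{F_x}]=0\quad\text{in }\Lambda_{d+1}(H),\]
where $x$ runs over the closed points of $B$ and $F_x$ is the henselization of $F$ at $x$.
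\end{prop}

\begin{dem}
Let $\varphi:\Gamma_F\to H$ define $T$. Only the points at which $T$ ramifies contribute to the sum. We use induction on $d$, for all finite groups at once.

If $d=0$, then $\Lambda_1(H)$ is the abelianization of $H$. For a character $\chi:H\to\mu_n$, the character $\chi\varphi$ is the Kummer character of some $u\in F^\times$, and $\chi([T_{F_x}])=\zeta_n^{v_x(u)}$. The result follows from $\sum v_x(u)=0$.

Let $d\geq1$. By resolution of singularities of excellent surfaces, $B$ has a regular projective model $\mathcal B$ over the valuation ring of $L$ with the following property: the reduced special fibre and the closures of the ramification points of $T$ form a strict normal crossing divisor $D$.

Let $Y$ be a component of $D$. A choice of roots of a uniformizer identifies a decomposition group of $Y$ with $\Gamma_{\kappa(Y)}\times\widehat{\Z}$. So $\varphi$ yields an element $g_Y\in H$, the image of the generator of inertia, and a homomorphism $\varphi_Y:\Gamma_{\kappa(Y)}\to C_H(g_Y)$. For a closed point $y$ of $Y$, the henselization of $\kappa(Y)$ at $y$ is $d$-local. Let $s(Y,y)$ be the image of the symbol of $\varphi_Y$ over this field under the homomorphism
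\[\Lambda_d(C_H(g_Y))\to\Lambda_{d+1}(H),\qquad\{h_1,\dots,h_d\}\mapsto\{h_1,\dots,h_d,g_Y\}.\]
We add up the $s(Y,y)$ in two ways.

First fix $Y$. If $Y$ is vertical, it is a smooth projective curve over a $(d-1)$-local field, and $\sum_y s(Y,y)=0$ by induction. If $Y$ is the closure of a point $x\in B$, it has a single closed point $y$, and $s(Y,y)=[T_{F_x}]$. So the total is $\sum_x[T_{F_x}]$.

Now fix $y$, and choose regular parameters $u,v$ at $y$ such that $D$ is given locally by $u=0$ or by $uv=0$. By Abhyankar's lemma, the fundamental group of $\mathcal O^h_{\mathcal B,y}[1/uv]$ is
\[\Gamma_{\kappa(y)}\times\widehat{\Z}\sigma_u\times\widehat{\Z}\sigma_v.\]
Let $h_1,\dots,h_{d-1},g_u,g_v\in H$ be the images of the basis of $\Gamma_{\kappa(y)}$ and of $\sigma_u,\sigma_v$. The component $u=0$ contributes $\{h_1,\dots,h_{d-1},g_v,g_u\}$. If it is the only component through $y$, then $g_v=1$ and this symbol is zero. Otherwise, the component $v=0$ contributes the opposite symbol $\{h_1,\dots,h_{d-1},g_u,g_v\}$. So the total is zero. $\blacksquare$
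\end{dem}

For a point $x$ of $X_L$, let $T_x$ be the fibre of $U\to X$ at $x$.

\begin{prop}\label{sus}
Let $L$ be a $d$-local field with $d\geq1$. The map $x\mapsto[T_x]$ on the closed points of $X_L$ induces a homomorphism $\psi:h(X)_0(L)\to\Lambda_d(G)$.
\end{prop}

\begin{dem}
By (F3), $h(X)_0(L)$ is a quotient of the group of zero-cycles on $X_L$. After normalization, the relations have the following form. We have a smooth projective curve $B$ over $L$, a finite map $t:B\to\mathbb P^1$, and a morphism $B^\circ=t^{-1}(\mathbb A^1)\to X_L$. The relation is the pushforward of the divisor of $u=t/(t-1)$. Let $T$ be the induced torsor on $B^\circ$. By (\ref{deg}), we must show that
\begin{equation}\label{goal}
\sum_{x\in B^\circ}v_x(u)[T_x]=0.
\end{equation}

Let $n=|S|$, which kills $\Lambda_d(S)$. The formula
\[\{(g_1,e_1),\dots,(g_{d+1},e_{d+1})\}\mapsto\sum_{i=1}^{d+1}(-1)^{d+1-i}e_i\{g_1,\dots,\widehat{g_i},\dots,g_{d+1}\}\]
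respects (a), (b) and (c). It defines a homomorphism $\delta:\Lambda_{d+1}(S\times\Z/n\Z)\to\Lambda_d(G)$. Reduce $T$ to $S$ over $F=L(B)$. Together with the Kummer torsor of $u$, this gives a torsor $T'$ under $S\times\Z/n\Z$.

If $x\notin B^\circ$, then $u(x)=1$, so $u$ is an $n$-th power in $F_x$. All the $e_i$ vanish, and $\delta[T'_{F_x}]=0$.

If $x\in B^\circ$, then by Hensel's lemma $T_{F_x}$ is defined by a homomorphism that is trivial on inertia and defines $T_x$ over $L(x)$. By Lemma \ref{loop}, we may use it to compute the symbols in $\Lambda_d(G)$. Then $g_{d+1}=1$ and $e_{d+1}=v_x(u)$, so $\delta[T'_{F_x}]=v_x(u)[T_x]$.

Now (\ref{goal}) follows from Proposition \ref{rec} applied to $T'$. $\blacksquare$
\end{dem}

\section{Determination of the invariants}
\subsection{Proof of Theorem \ref{hom}}
Write $h=h(X)$, and let $a\in h_0(X)$ be the universal element. All torsors over $k$ are trivial, so all the $k$-points of $X$ have the same class in $h_0(k)$. By (F3),
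\begin{equation}\label{pos}
h_n(k)=K^M_n(k)\quad\text{for }n\geq0.
\end{equation}
This settles the case $d=0$. Let $d\geq1$.

By (\ref{gm}), $a(T_g)$ is a unique combination of square-free monomials in the $\{t_i\}$. Let $c(g)\in h_{-d}(k)$ be the coefficient of $\{t_d,\dots,t_1\}$.

\begin{lem}\label{rel}
The map $g\mapsto c(g)$ induces a homomorphism $\Theta:\Lambda_d(G)\to h_{-d}(k)$.
\end{lem}

\begin{dem}
Conjugate tuples give isomorphic torsors, whence (c). Permuting the $g_i$ multiplies $c(g)$ by a sign. If $g_1=g_2$, then $T_g$ is a pullback along $(t_1,\dots,t_d)\mapsto(t_1t_2,t_3,\dots,t_d)$, so $c(g)=0$. This gives (b).

For (a), fix $g_2,\dots,g_d$, with centralizer $Z$, and write $c(g)$ for $c(g,g_2,\dots,g_d)$. Clearly $c(1)=0$. Let $g,g'$ lie in a finite subgroup $H$ of $Z$. By Riemann's existence theorem, there is an $H$-torsor over $Y=\mathbb P^1\setminus\{0,1,\infty\}$ with local monodromies $g$, $g'$ and $(gg')^{-1}$. Since $H$ centralizes $g_2,\dots,g_d$, its product with $T_{(g_2,\dots,g_d)}$ induces a $G$-torsor $T$ over $Y\times\Gm^{d-1}$.

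The coefficient of $\{t_d,\dots,t_2\}$ in $a(T)$ lies in $h_{1-d}(Y)$. Its three residues can be computed over the henselizations, and they are $c(g)$, $c(g')$ and $c((gg')^{-1})$. Their sum is zero by reciprocity on $\mathbb P^1$ (\cite{Ro}, Proposition 2.2). Hence $c$ is a homomorphism on $H$. This proves (a) when $G$ is finite.

In general, $Z$ is reductive, and some finite subgroup meets all its components (\cite{BS}, 5.11). It remains to show that $c(g)=c(g')$ when $g$ and $g'$ have finite order and lie in the same component. Each of them normalizes a pair formed by a Borel subgroup of $Z^\circ$ and a maximal torus in it (\cite{St}, 7.5). After conjugating by $Z^\circ$, we may assume that the two pairs coincide. Then $g'=gs$ with $s$ in the torus $Q$ of the pair. Conjugating by $Q$, we may take $s\in(Q^g)^\circ$. Now $s$ has finite order and $c(g')=c(g)+c(s)$. Finally $c(s)=0$, because $Q$-torsors over $\Gm$ are trivial. $\blacksquare$
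\end{dem}

Set $k_0=k$, and let $k_i$ be the fraction field of the henselization of $k_{i-1}[t_i]_{(t_i)}$. Then $k_d$ is $d$-local. Cycle modules, with their norms and residues, extend to the finite extensions of $k_d$ by passage to the limit. Using Proposition \ref{sus} for $L=k_d$, define
\[\Psi:h_{-d}(k)\to\Lambda_d(G),\qquad\Psi(y)=\psi(\{t_d,\dots,t_1\}\cdot y).\]
We show that $\Psi$ is inverse to $\Theta$.

For $I\subset\{1,\dots,d\}$, let $g_I$ be obtained from $g$ by replacing $g_i$ by $1$ for $i\notin I$. Setting $t_i=1$ for $i\notin I$ turns $T_g$ into $T_{g_I}$. By inclusion and exclusion,
\[\{t_d,\dots,t_1\}\cdot c(g)=\sum_I(-1)^{d-|I|}a(T_{g_I}).\]
Over $k_d$, the element $a(T_{g_I})$ is the class of any rational point of $X$ with fibre $T_{g_I}$. Its image under $\psi$ is the symbol of $g_I$, which is zero unless $I=\{1,\dots,d\}$. Hence $\Psi\Theta$ is the identity.

For a finite extension $L$ of $k_d$, let $\partial_L:h_0(L)\to h_{-d}(k)$ be the composite of the $d$ residue maps. The valuations are henselian, so $\partial_{k_d}\circ N_{L/k_d}=\partial_L$. Suitable monomials in the roots of the $t_i$ are parameters of $L$ and identify it with $k_d$. Under this identification every torsor $T$ over $L$ is some $T_g$, by Lemma \ref{loop}. Therefore $\partial_La(T)=\Theta[T]$.

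The class of a closed point $x$ of $X_{k_d}$ is the norm of $a(T_x)$. It follows that $\partial_{k_d}=\Theta\psi$ on $h_0(k_d)$. Applying this to $\{t_d,\dots,t_1\}\cdot y$ gives $y=\Theta\Psi(y)$. $\blacksquare$

\begin{cor}\label{univ}
There is a cycle module $\mathbb M$, independent of $G$, whose invariants are given for every $G$ and every $d\geq0$ by $\mathbb M_d(X)=\Hom(\Lambda_d(G),\mathbb Q/\Z)$.
\end{cor}

\begin{dem}
By (F1), the functor $M\mapsto\Hom(M_0(k),\mathbb Q/\Z)$ takes colimits to limits. On a Grothendieck category it is therefore represented by an object $\mathbb M$. Then $\mathbb M_d(X)=\Hom(h\{-d\},\mathbb M)=\Hom(h_{-d}(k),\mathbb Q/\Z)$. $\blacksquare$
\end{dem}

\subsection{Proof of Theorem \ref{main}}
We work with $\Z_{(p)}$-coefficients. The variety $X$ is a bundle over $\mathbb P^N$ with fibre $\GL_N/G$, trivial on the standard charts. By the Mayer--Vietoris triangles, $\Mot(X)$ is mixed Tate. So (F1) gives, for every $\Z_{(p)}$-linear cycle module $M$,
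\begin{equation}\label{orth}
M_*(k)=0\quad\Longrightarrow\quad\Hom_{DM}(\Mot(X),M[i])=0\ \text{ for all }i.
\end{equation}

Set $\Phi=\bigoplus_{d\geq0}\Lambda_d(G)_{(p)}\otimes K^M\{d\}$. By (F2) for the point,
\begin{equation}\label{free}
\Hom(\Phi,M)=\bigoplus_d\Hom(\Lambda_d(G),M_{-d}(k)).
\end{equation}
In particular, $\Theta$ defines a morphism $f:\Phi\to h$. We claim that it is an isomorphism.

For $d\geq1$ and $j\geq1$, the group $\Lambda_d(G)\otimes K^M_j(k)$ is zero, because the first factor is finite and the second one is divisible. By Theorem \ref{hom} and (\ref{pos}), $f$ is therefore bijective on sections over $k$. So its kernel $M'$ and its cokernel $M''$ have no sections over $k$.

By (\ref{orth}) and (F2), the epimorphism $h\to M''$ is zero, so $M''=0$. By (\ref{orth}) again, the composite $\Mot(X)\to h\to M'[1]$ is zero. Hence $\Mot(X)\to h$ lifts to $\Phi$. By (F2), the lift factors through $h$ and gives a section of $f$. Thus $M'$ is a quotient of $\Phi$. But $\Hom(\Phi,M')=0$ by (\ref{free}), so $M'=0$. This proves the claim.

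Now apply (\ref{free}) to $M=\mathcal H\{n\}$ and use (\ref{tot}). By the definition of $\Theta$, the resulting isomorphism is $a\mapsto c_a$. $\blacksquare$

\begin{ex}
Let $G$ be the dihedral group of order $8$, generated by reflections $s$ and $s'$, and let $r=ss'$. Then $\Lambda_1(G)=(\Z/2\Z)^2$ and $\Lambda_d(G)=0$ for $d\geq3$. The group $\Lambda_2(G)$ is generated by $\{r^2,s\}$ and $\{r^2,s'\}$. By (a), their sum is $\{r^2,r\}=0$. As $\Lambda_2(G)$ maps onto the Schur multiplier, it has order $2$. We recover the degrees $0,1,1,2$ of the basis given in \cite{Du}, without constructing any invariant.
\end{ex}

\section{Spin covers}
\subsection{Twisting orthogonal representations}
If $R$ is an orthogonal representation of a finite group and $T$ is a torsor, we write $R_T$ for the twisted quadratic space.

\begin{lem}\label{iso}
Assume that $T$ comes from a subgroup $D$. If $R$ has a non-zero totally isotropic $D$-stable subspace, then $R_T$ is isotropic. This is the case when $R|_D$ has an irreducible constituent that is repeated or is not self-dual.
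\end{lem}

\begin{dem}
For the first assertion, twist the subspace. An irreducible subrepresentation that is not self-dual is totally isotropic. On $\rho\otimes k^2$, with $\rho$ irreducible, an invariant bilinear form is a product $\beta\otimes\beta'$. Choose $v\neq0$ with $\beta'(v,v)=0$; then $\rho\otimes v$ is totally isotropic. $\blacksquare$
\end{dem}

\begin{prop}\label{aniso}
Let $H$ be a finite $2$-group with a central involution $z$. Let $R$ be an orthogonal representation on which $z$ acts by $-1$. Assume that $\dim R$ divides the dimension of every representation of $H$ on which $z$ acts by $-1$. Then $R_T$ is anisotropic for some $H$-torsor $T$ over some field.
\end{prop}

\begin{dem}
Let $T_0$ be a generic $H/\langle z\rangle$-torsor. The obstruction to lifting it to $H$ is the Brauer class of the twist $A$ of $\End(R)$. By \cite{KM}, Theorem 4.4, the index of this class is the greatest common divisor of the dimensions of the representations on which $z$ acts by $-1$. So $A$ is a division algebra. It carries the twist of the adjoint involution of $R$.

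Over the function field of the Severi--Brauer variety of $A$, the torsor $T_0$ lifts to an $H$-torsor $T$, and the involution becomes adjoint to $R_T$. By Karpenko's theorem (\cite{Kar}, Theorem 5.3), an orthogonal involution on a division algebra stays anisotropic over this field. $\blacksquare$
\end{dem}

We also need two facts on even Clifford algebras with their canonical involution.
\begin{itemize}
\item[(C1)] If $q$ has odd dimension, then $C_0(q)$ is a tensor product of quaternion algebras with involution. The same holds for each component of $C_0(q)$ if $q$ has trivial discriminant and dimension divisible by $4$. By Becher's theorem \cite{Be}, a split tensor product of quaternion algebras with involution, of orthogonal type, is adjoint to a Pfister form.
\item[(C2)] If $q$ is isotropic, then the involution of $C_0(q)$ is hyperbolic. Indeed, a hyperbolic pair $e,f$ gives an idempotent $ef$ with adjoint $1-ef$.
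\end{itemize}
For a form $q$ similar to an $r$-fold Pfister form, let $e_r(q)\in H^r(\,\cdot\,,\Z/2\Z)$ be the symbol of that Pfister form. By the Milnor conjecture \cite{OVV}, $e_r(q)=0$ if and only if $q$ is isotropic.

\subsection{Proof of Theorem \ref{spin}}
Let $n\geq16$ be a power of $2$, let $r=n/2-1$, and let $z$ generate the kernel of $\tS_n\to\mathfrak S_n$. Since $\dim V\equiv7\pmod 8$, the spin representation $\Sigma$ of $\Spin(V)$ is orthogonal. It has dimension $2^r$.

\begin{lem}\label{char}
The character of $\Sigma$ vanishes on the $2$-elements of $\tA_n$ outside $\langle z\rangle$. If $P$ is a Sylow $2$-subgroup of $\tA_n$, then every representation of $P$ on which $z$ acts by $-1$ is a multiple of $\Sigma$.
\end{lem}

\begin{dem}
If $g\in\Spin(V)$ has image $\bar g$, then the square of its trace on $\Sigma$ is $\frac12\det(1+\bar g)$. A non-trivial permutation of $2$-power order has the eigenvalue $-1$, which proves the first assertion.

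We have $|P|=2^{n-1}=2(\dim\Sigma)^2$. So the character of $\Sigma|_P$ has norm $1$. The squares of the dimensions of the irreducible representations on which $z$ acts by $-1$ add up to $|P|/2$. Hence $\Sigma$ is the only one. $\blacksquare$
\end{dem}

For an $\tS_n$-torsor $T$, the algebra with involution $\End(\Sigma_T)$ is $C_0(V_T)$. By (C1), we get an invariant
\[a(T)=e_r(\Sigma_T).\]
By Lemma \ref{char} and Proposition \ref{aniso}, its restriction to $P$ is not zero.

Let $T$ come from an abelian subgroup $A$ of $\tS_n$. We may assume that $z\in A$. Let $\bar A=A/\langle z\rangle$. If $V_T$ is isotropic, then $a(T)=0$ by (C2). Otherwise, by Lemma \ref{iso}, $V|_{\bar A}$ is a sum of distinct characters of order at most $2$. So $\bar A$ is an elementary abelian $2$-group with at most two orbits on $\{1,\dots,n\}$. A transitive abelian permutation group is regular, and therefore
\[|\bar A|\leq n^2/4<2^r.\]
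Each non-trivial element of $\bar A$ has the eigenvalue $-1$ on $V$. By the trace formula above, the character of $\Sigma|_A$ vanishes outside $\langle z\rangle$. Hence each constituent of $\Sigma|_A$ has multiplicity $2^r/|\bar A|\geq2$. By Lemma \ref{iso}, $a(T)=0$.

The last assertion of the theorem now follows from Theorem \ref{main}. $\blacksquare$

\subsection{Proof of Theorem \ref{noether}}
Keep this notation, with $n=2m$. As a representation of $W^+$, we have $V=V_1\perp V_2$. Here $V_1$ is the reflection representation, of dimension $m$, and $V_2$ is the standard representation of $\mathfrak A_m$. Both have trivial determinant, so $\widetilde W^+\subset\Spin(V_1)\cdot\Spin(V_2)$.

Let $\epsilon\in\Spin(V_1)$ be a lift of $-1\in W^+$. It is a central involution of $\widetilde W^+$. Let $R$ be its fixed subspace in $\Sigma$. This is the tensor product of a half-spin representation of $\Spin(V_1)$ and the spin representation of $\Spin(V_2)$. It is orthogonal, of dimension $2^{m-2}$. By (C1), we get an invariant of $\widetilde W^+$,
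\[b(T)=e_{m-2}(R_T).\]

\begin{lem}
The invariant $b$ is not zero.
\end{lem}

\begin{dem}
A Sylow $2$-subgroup $H$ of $\widetilde W^+$ has order $2^{n-2}$, so it has index $2$ in a Sylow $2$-subgroup $P$ of $\tA_n$. By Lemma \ref{char}, a representation of $H$ on which $z$ acts by $-1$ induces to a multiple of $\Sigma$. Its dimension is thus divisible by $2^{r-1}=\dim R$, and Proposition \ref{aniso} applies. $\blacksquare$
\end{dem}

\begin{lem}\label{cent}
Let $D$ be a $2$-subgroup of $\widetilde W^+$ with a central element $w\notin\langle z,\epsilon\rangle$. Then $b$ vanishes on the torsors coming from $D$.
\end{lem}

\begin{dem}
Suppose first that $D$ is not transitive on the $m$ lines $ke_i$. Then it fixes a non-zero vector of $V_2$ with rational coordinates, which is not isotropic. Under the stabilizer $\Spin_{m-2}$ of this vector, the spin representation of $\Spin(V_2)$ is the sum of two half-spin representations. These are not self-dual, since $m-2\equiv2\pmod4$, so they are totally isotropic. Lemma \ref{iso} applies to $R$.

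Suppose now that $D$ is transitive. The only diagonal elements of $W^+$ centralized by $D$ are then $\pm1$. So $w$ acts non-trivially on the lines. Replacing $w$ by a power, we may assume that it acts on them with order $2$. It fixes no line, because it commutes with a transitive group. Its image $\bar w$ in $W^+$ satisfies $\bar w^2=\pm1$.

If $\bar w^2=-1$, then the eigenspaces of $\bar w$ in $V_1$ are $D$-stable and totally isotropic. So the twist of $V_1$ is isotropic, and $R_T$ is hyperbolic by (C2).

If $\bar w^2=1$, then the Klein group $J=\{\pm1,\pm\bar w\}$ acts freely on the $n$ vectors $\pm e_i$. Its centralizer in $\mathfrak S_n$ is $J^l\rtimes\mathfrak S_l$, where $l=n/4\geq4$. Hence the image of $D$ lies in $J^l\rtimes P'$ for a Sylow $2$-subgroup $P'$ of $\mathfrak S_l$. Let $D_0$ and $D_1$ be the preimages of $J^l$ and $J^l\rtimes P'$ in $\tA_n$.

The group $D_0$ is a central product of $l$ quaternion groups of order $8$. It has an irreducible representation $\theta$ of dimension $2^l$, on which $z$ acts by $-1$, and whose character vanishes outside $\langle z\rangle$. The character of $\mathsf{Ind}_{D_0}^{D_1}\theta$ also vanishes outside $\langle z\rangle$, and its degree is $2^l|P'|=2^{2l-1}=2^r$. By Lemma \ref{char},
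\[\Sigma|_{D_1}\simeq\mathsf{Ind}_{D_0}^{D_1}\theta.\]
Since $\theta$ is $D_1$-invariant, the endomorphism algebra of this representation is a twisted group algebra of $P'$. It is not commutative, because $P'$ is not abelian. So some irreducible representation $\rho$ of $D_1$ occurs at least twice in $\Sigma$.

The restriction of $\rho$ to $D_0$ is a multiple of $\theta$, so $\epsilon\in D_0$ has trace zero on $\rho$. Its fixed subspace in $\rho$ is therefore a non-zero representation of $D$, and $R$ contains two copies of it. Lemma \ref{iso} applies again. $\blacksquare$
\end{dem}

We can now show that $b$ is unramified. Let $T$ be a $\widetilde W^+$-torsor over a field $F$, and let $v$ be a discrete valuation of $F$, trivial on $k$. To prove that the residue of $b(T)$ at $v$ vanishes, we may complete $F$ and then replace it by an extension of odd degree. So we may assume that $F=\kappa((\pi))$, and that $T$ is defined by a homomorphism
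\[\varphi:\Gamma_F=\Gamma_\kappa\times\widehat{\Z}\to\widetilde W^+\]
whose image $D$ is a $2$-group. The image $w$ of the generator of inertia is central in $D$.

If $w\notin\langle z,\epsilon\rangle$, then $b(T)=0$ by Lemma \ref{cent}. Otherwise $w$ acts on $R$ by $\pm1$. Let $T_0$ be the torsor over $\kappa$ defined by $\varphi|_{\Gamma_\kappa}$. Then $R_T$ is isometric to $(R_{T_0})_F$ or to $\langle\pi\rangle\otimes(R_{T_0})_F$. In both cases $b(T)=b(T_0)_F$, whose residue is zero.

Finally, the value of $b$ on the versal torsor $k(E)/k(E)^{\widetilde W^+}$ is not zero, by \cite{GMS}, Theorem 12.3. We have just seen that it is unramified. A retract rational extension of $k$ has no unramified cohomology in positive degree \cite{Me}, and the theorem follows. $\blacksquare$

\end{document}
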